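\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Units and stability for exchange rings]{Units, $K_1$ and homological stability for separative exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exchange ring, separativity, Whitehead group, homological stability, $C^*$-algebra, real rank.}

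\begin{abstract}
Ara, Goodearl, O'Meara and Raphael showed that the units of a separative exchange ring $R$ map onto $K_1(R)$, and asked for the kernel of this map. We prove that it is generated by the elements $(a+c+abc)(a+c+cba)^{-1}$. We also show that, although the stable rank of $R$ may be infinite, $H_k(GL_n(R))$ is independent of $n$ for $n\geq 2k+1$. If $R$ has no nonzero artinian factor ring, it is independent of $n\geq 1$, and the unit group determines all the higher $K$-groups. This applies to separative von Neumann regular rings and to $C^*$-algebras with real rank zero and weak cancellation.
\end{abstract}

\maketitle

\section*{Introduction}

Attempts to describe $K_1(R)$ by means of the units of $R$ go back to the Dieudonn\'e determinant. Write $p(a,b,c)=a+c+abc$, and let $W(R)$ be the subgroup of $GL_1(R)$ generated by the elements
$$p(a,b,c)\,p(c,b,a)^{-1},\qquad\text{where } a,b,c\in R\text{ and } p(a,b,c)\in GL_1(R).$$
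Vaserstein proved that $K_1(R)\cong GL_1(R)/W(R)$ for rings of stable rank one (see \cite{vas}). Separative exchange rings can have stable rank $1$, $2$ or $\infty$. Even so, Ara, Goodearl, O'Meara and Raphael proved that $GL_1(R)\to K_1(R)$ is surjective for all of them, and they asked for a description of the kernel (\cite{agor}, Theorem 2.8 and Remark 2.9(d)). Answers have been given for unit-regular and for regular right self-injective rings by Menal and Moncasi \cite{memo}, for exchange rings with artinian primitive factors by Chen and Li \cite{cl}, and for purely infinite simple rings by Ara, Goodearl and Pardo \cite{agp}.

Our first purpose is to answer the question in general. For every separative exchange ring the kernel is $W(R)$, and $GL_n(R)/E_n(R)\cong K_1(R)$ for all $n\geq 2$ (Theorem \ref{main}). In contrast with the cases just listed, the kernel can be larger than the commutator subgroup even for regular algebras over $\mathbb C$.

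The same method works in every homological degree. The stability theorems of van der Kallen \cite{vdk} and Suslin \cite{sus} require finite stable rank. We prove that, for every separative exchange ring, $H_k(GL_n(R))\to H_k(GL_{n+1}(R))$ is surjective for $n\geq 2k$ and bijective for $n\geq 2k+1$ (Theorem \ref{stab}). If $R$ has no nonzero artinian factor ring, then it is bijective for all $n\geq 1$, and $K_i(R)\cong\pi_i(BGL_1(R)^+)$ for $i\geq 1$ (Theorem \ref{plus}). The closest published result we know is that of Khanh \cite{kh}, who uses complexes of frames to prove acyclicity of the unit group of the Leavitt algebra $L_{\mathbb F_2}(1,2)$. An analogue for the Higman--Thompson groups is due to Szymik and Wahl \cite{sw}.

Our starting point is Perera's work on lifting units \cite{per}, which develops a technique from \cite{agor}. There the exchange property, assumed only for an ideal, is used to make certain complements full, and separativity then cancels where no stable rank condition is available. We apply this idea to several homomorphisms at once and obtain a general position principle. It implies that adding a small summand to a projective module does not change the homology of its automorphism group in low degrees. Modulo the ideal generated by the small summands the ring has stable rank one, and Perera's lifting theorem controls the passage back to $R$. We also borrow a localization device from Nesterenko and Suslin \cite{ns} and Schlichting \cite{sch}, and a rank reduction argument from Tavgen' \cite{tav}.

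Throughout, $R$ is a unital ring. The letters $A,B,C,M,N,P,Q,X,Y,Z$, when they denote $R$-modules, stand for finitely generated projective right modules. We write $A\lesssim B$ if $A$ is isomorphic to a direct summand of $B$, and $A\propto B$ if $A\lesssim B^n$ for some $n$. The elementary matrices $e_{ij}(r)$ generate $E_n(R)$. For an ideal $J$, we let $GL_n(J)$ be the kernel of $GL_n(R)\to GL_n(R/J)$, and we allow $n=\infty$. All groups are discrete, and homology is integral unless coefficients are shown.

\section{Preliminary results}

A ring $R$ is an {\it exchange ring} if for each $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. The condition is left-right symmetric, and it has a version for ideals (see \cite{ara}). For an ideal $I$, let $FP(I,R)$ be the class of modules $Y$ with $Y=YI$, and let $V(I)$ be the monoid of their isomorphism classes. We call $I$ {\it separative} if $2a=a+b=2b$ implies $a=b$ in $V(I)$.

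Up to Proposition \ref{gp}, $I$ is a separative exchange ideal of an arbitrary unital ring $R$; the case $I=R$ is allowed. Then $V(I)$ is a refinement monoid, and $\End(Y)$ is an exchange ring for $Y\in FP(I,R)$ (see \cite{per}, Section 1). Separativity will be used in the following form.

\begin{lem}[\cite{per}, Lemmas 1.2 and 1.3]\label{canc}
Suppose that $A\oplus Y\cong B\oplus Y$, where $Y\in FP(I,R)$, $Y\propto A$ and $Y\propto B$. Then $A\cong B$.\qed
\end{lem}

The next fact is well known (compare \cite{weh}).

\begin{lem}\label{ref}
Let $Y,A,B\in FP(I,R)$ and $a,b\geq 1$. If $Y^{a+b-1}\lesssim A\oplus B$, then $Y\cong Y_1\oplus Y_2$ with $Y_1^a\lesssim A$ and $Y_2^b\lesssim B$.
\end{lem}
\begin{proof}
Let $n=a+b-1$. Refinement gives $Y\cong A_i\oplus B_i$ for $1\leq i\leq n$, with $\bigoplus A_i\lesssim A$ and $\bigoplus B_i\lesssim B$. Take a common refinement $Y\cong\bigoplus_F Y_F$, indexed by the subsets $F$ of $\{1,\dots,n\}$, such that $A_i\cong\bigoplus_{F\ni i}Y_F$ and $B_i\cong\bigoplus_{F\not\ni i}Y_F$. Let $Y_1$ be the sum of the $Y_F$ with $|F|\geq a$, and $Y_2$ the sum of the others.
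\end{proof}

Let $f=(f_1,\dots,f_n)$ be a family of homomorphisms $f_i:M\to C_i$. We say that $v:Y\to M$ is {\it transverse} to $f$ if every $f_iv$ is a split monomorphism, and we write $Y\tl f$ if such a $v$ exists. This relation passes to direct summands of $Y$. For a single map, $Y\tl f$ means that the identity of $Y$ factors through $f$. In that case $Y\lesssim Z$ whenever $f$ factors through $Z$.

\begin{lem}\label{split}
Let $Y,Z,X\in FP(I,R)$.
\begin{itemize}
\item[(a)] If $v:Y\to M$ is transverse to a sum $f+g$, then $Y=Y_1\oplus Y_2$, with $v|_{Y_1}$ transverse to $f$ and $v|_{Y_2}$ transverse to $g$.
\item[(b)] If $Y\tl f$ and $Z\tl f$ for a family $f=(f_1,\dots,f_n)$, then $Z=Z'\oplus Z''$ with $Y\oplus Z'\tl f$ and $Z''\lesssim Y^n$.
\item[(c)] Suppose that $X^{m+1}\tl f+g$, that $g$ factors through $X^m$, and that $Y\tl f$ with $X\propto Y$. Then $X\tl f$.
\end{itemize}
\end{lem}
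\begin{proof}
(a) Choose $r$ with $rfv+rgv=1$. There is an idempotent $e\in\End(Y)rfv$ with $1-e\in\End(Y)rgv$. Take $Y_1=eY$ and $Y_2=(1-e)Y$.

(b) Let $y:Y\to M$ and $z:Z\to M$ be transverse to $f$, and let $e_i\in\End(C_i)$ be an idempotent with image $f_iy(Y)\cong Y$. Apply (a) to $f_i=(1-e_i)f_i+e_if_i$ for $i=1,\dots,n$ in turn, each time discarding a summand $\lesssim Y$ of the domain of $z$. On the remaining summand $Z'$, all the maps $(1-e_i)f_iz$ are split monomorphisms. Hence $(y,z|_{Z'})$ is transverse to $f$.

(c) By (a), $X^{m+1}=A\oplus B$ with $A\tl f$ and $B\lesssim X^m$. By (b) with $n=1$, there is $A'\tl f$ such that $A\lesssim A'$ and $Y\lesssim A'$. Thus $A'\oplus X^m\cong X\oplus Q\oplus X^m$ for some $Q$. Since $X\propto A'$, Lemma \ref{canc} gives $A'\cong X\oplus Q$.
\end{proof}

Part (b) is a version of Lemma 2.1 in \cite{per} for several maps. We now prove the general position principle. As in \cite{per}, we first secure a full piece, with no control on its size, and then cancel.

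\begin{prop}\label{gp}
Put $L(n)=3^{n-1}(n-1)!$. Let $X\in FP(I,R)$, and let $f=(f_1,\dots,f_n)$ be a family of epimorphisms $f_i:M\to C_i$ with $X^{L(n)}\lesssim C_i$ for all $i$. Then $X\tl f$.
\end{prop}
\begin{proof}
We use induction on $n$, for all $X$ at once. The case $n=1$ is clear, so let $n=m+1\geq 2$ and $L=L(n)=3mL(m)$.

We begin with an observation. Suppose that $w:Z^m\to M$ is transverse to $(f_1,\dots,f_m)$. Let $\rho_i:M\to Z$ be the $i$th coordinate of $r_if_i$, where $r_i$ is a left inverse of $f_iw$. Then $\rho=(\rho_i):M\to Z^m$ satisfies $\rho w=1$. For a direct summand $Z_0$ of $Z$, we claim that
\begin{equation}\label{obs}
Z_0\tl f_n(1-w\rho)\quad\Longrightarrow\quad Z_0\tl f .
\end{equation}
Indeed, the hypothesis provides $u:Z_0\to M$ and $r:C_n\to Z_0$ with $\rho u=0$ and $rf_nu=1$. Let $c:Z_0\to Z^m$ be the diagonal map, and set $v=wc+u(1-rf_nwc)$. Then $rf_nv=1$, and $\rho_iv$ is the inclusion of $Z_0$ in $Z$ for $i\leq m$. Since $\rho_i$ factors through $f_i$, the map $v$ is transverse to $f$.

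Next we find $Y$ such that $Y^2\tl f$, $Y\lesssim X$ and $X\propto Y$. By induction there are $w$ and $\rho$ as above with $Z=X^3$. As $X^3\tl f_n$, Lemma \ref{split}(a) gives $X^3=A\oplus B$ with $A\tl f_nw\rho$ and $B\tl f_n(1-w\rho)$. Then $B\tl f$ by (\ref{obs}). Also $A\tl f$: if $a:A\to Z^m$ is transverse to $f_nw$, then $a$ is a split monomorphism, so $wa$ is transverse to $f$. By Lemma \ref{ref}, $X\cong X_1\oplus X_2$ with $X_1^2\tl f$ and $X_2^2\tl f$. Lemma \ref{split}(b) gives $X_2^2=Z'\oplus Z''$ with $X_1^2\oplus Z'\tl f$ and $Z''\propto X_1$. By Lemma \ref{ref} again, $X_2\cong X_3\oplus X_4$ with $X_3^2\lesssim Z'$ and $X_4\lesssim Z''$. Take $Y=X_1\oplus X_3$.

Let $y:Y\to M$ be the restriction to one copy of $Y$ of a transverse map $Y^2\to M$. For $i\leq m$ put $C_i'=C_i/f_iy(Y)$, and let $f_i':M\to C_i'$ be the induced map. We have $Y\lesssim C_i'$ and $C_i'\oplus Y\cong C_i\cong X^{L-1}\oplus Q_i\oplus Y$ for some $Q_i$. Hence $X^{L-1}\lesssim C_i'$ by Lemma \ref{canc}.

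Since $L-1\geq mL(m)$, induction gives a new map $w:X^m\to M$ transverse to $(f_1',\dots,f_m')$. The associated map $\rho$ satisfies $\rho y=0$, so $Y\tl f_n(1-w\rho)$. Moreover $X^{m+1}\tl f_n$, and $f_nw\rho$ factors through $X^m$. Lemma \ref{split}(c) yields $X\tl f_n(1-w\rho)$. By (\ref{obs}) we get $X\tl(f_1',\dots,f_m',f_n)$, and therefore $X\tl f$.
\end{proof}

We say that $Y$ is {\it $d$-small} if $Y^d\lesssim R$. Let $J_d$ be the ideal generated by the idempotents $e\in R$ such that $eR$ is $d$-small.

\begin{lem}\label{small}
Let $R$ be a separative exchange ring, and let $d\geq 1$.
\begin{itemize}
\item[(a)] Every module in $FP(J_d,R)$ is a finite direct sum of $d$-small modules.
\item[(b)] The ring $R/J_d$ has stable rank one.
\item[(c)] If $R$ has no nonzero artinian factor ring, then $J_d=R$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Such a module is a summand of a finite direct sum of $d$-small modules, and refinement applies.

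(b) For any ideal $J$, the map $V(R)\to V(R/J)$ is onto, and two classes have the same image exactly when they become equal after adding elements of $V(J)$ (\cite{agop}, Proposition 1.4). An exchange ring with cancellative monoid has stable rank one (\cite{yu}, Theorem 9). So it suffices to show that $a_0+c_0=b_0+c_0$, with $c_0=[R]$, forces $a_0$ and $b_0$ to have the same image in $V(R/J_d)$. Refining the equation $a_i+c_i=b_i+c_i$ repeatedly, we get
$$a_i=z_i+a_{i+1},\qquad b_i=z_i+b_{i+1},\qquad c_i=a_{i+1}+c_{i+1}=b_{i+1}+c_{i+1}.$$
Then $da_d\leq c_0$ and $db_d\leq c_0$, so $a_d,b_d\in V(J_d)$. Since $a_0=z+a_d$ and $b_0=z+b_d$ with $z=\sum_{i<d}z_i$, we are done.

(c) Suppose that $J_d$ lies in a maximal ideal $\mathfrak m$. An exchange ring with no infinite set of orthogonal idempotents is semiperfect \cite{cy}. Hence the simple non-artinian ring $R/\mathfrak m$ has $d$ nonzero orthogonal idempotents. By simplicity and refinement, there is a nonzero $R/\mathfrak m$-module $Z$ with $Z^d\lesssim R/\mathfrak m$. Lift $Z$ to an $R$-module $Y$, so that $Y^d\lesssim R\oplus B$ with $B\in FP(\mathfrak m,R)$. By Lemma \ref{ref}, $Y$ is the direct sum of a $d$-small module and a summand of $B$. Both vanish modulo $\mathfrak m$, a contradiction.
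\end{proof}

\section{Absorption of small summands}

In this section $I$ is again a separative exchange ideal of an arbitrary unital ring $R$. Given elements $u_1,\dots,u_m$ of a ring and $F\subseteq\{1,\dots,m\}$, we write $u_F=\sum_{i\in F}u_i$. The following lemma adapts the treatment of affine groups in \cite{ns} and \cite{sch}, Section 2. Our units will be integer matrices, whereas in those papers they are central.

\begin{lem}\label{units}
Let $m\geq 1$.
\begin{itemize}
\item[(a)] There are an even integer $r$ and $u_1,\dots,u_m\in M_r(\Z)$ such that $u_F\in SL_r(\Z)$ for all $F\neq\emptyset$.
\item[(b)] Let $\Gamma$ be a group, let $V$ and $\cA$ be $\Gamma$-modules, and let $u_1,\dots,u_m$ be $\Gamma$-endomorphisms of $V$. Then $\sum_F(-1)^{|F|}(u_F)_*=0$ on $H_q(V\rtimes\Gamma;\cA)$ for $q<m$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Start with $O_0=\Z$. Obtain $O_i$ from $O_{i-1}$ by adjoining a commuting variable $u_i$ subject to $\prod_F(u_i+u_F)=1$, where $F$ runs over the subsets of $\{1,\dots,i-1\}$. The relation is monic in $u_i$, so $O_m$ is free of finite rank over $\Z$. All nonempty sums $u_F$ are units of $O_m$. Use two copies of its regular representation.

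(b) The map $u_F$ is the composite of the diagonal $V\to V^m$, the projection of $V^m$ onto the coordinates in $F$, and $(u_1,\dots,u_m):V^m\to V$. So it is enough to prove the identity for these projections. Let $\mathcal B=\Z\oplus\mathcal B_{\geq 1}$ be the normalized chain complex of the classifying space of $V$. By the Eilenberg--Zilber theorem, $H_*(V^m\rtimes\Gamma;\cA)$ is the hyperhomology of $\Gamma$ with coefficients in $\mathcal B^{\otimes m}\otimes\cA$. The alternating sum of the projections acts on $\mathcal B^{\otimes m}$ as $(-1)^m$ times the projection onto $\mathcal B_{\geq 1}^{\otimes m}$. This complex vanishes in degrees below $m$.
\end{proof}

Let $X\in FP(I,R)$ and $M=X^n\oplus Q$, with $n\geq 1$. For $p\geq -1$, let $\Omega_p$ be the set of split monomorphisms $\sigma=(v_0,\dots,v_p):X^{p+1}\to M$ such that $X\lesssim\coker\sigma$. Omitting entries makes $\Z[\Omega_*]$ into a chain complex with $\Z[\Omega_{-1}]=\Z$. If $p+1<n$, then Lemma \ref{canc} gives
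\begin{equation}\label{cok}
\coker\sigma\cong C_p:=X^{n-p-1}\oplus Q\qquad(\sigma\in\Omega_p).
\end{equation}
In particular, $\Aut(M)$ is transitive on $\Omega_p$ for such $p$.

\begin{lem}\label{exact}
The complex $\Z[\Omega_*]$ is exact in degrees $\leq k$ once $n$ exceeds a bound depending only on $k$.
\end{lem}
\begin{proof}
Put $\nu_{-1}=1$ and $\nu_p=1+(p+1)\nu_{p-1}$, and assume that $n\geq k+1+2L(\nu_k)$. We construct maps $\kappa_p:\Z[\Omega_p]\to\Z[\Omega_{p+1}]$ for $p\leq k$, starting from $\kappa_{-2}=0$. They will satisfy $\partial\kappa_p+\kappa_{p-1}\partial=1$, and each $\kappa_p(\sigma)$ will involve at most $\nu_p$ simplices.

For $\sigma\in\Omega_p$, the cycle $z=\sigma-\kappa_{p-1}\partial\sigma$ involves at most $\nu_p$ simplices $\tau$. By (\ref{cok}) and Proposition \ref{gp}, some map $X^2\to M$ is transverse to all the quotient maps $M\to\coker\tau$. Its restriction $v$ to one copy of $X$ satisfies $(v,\tau)\in\Omega_{p+1}$ for all these $\tau$. Define $\kappa_p(\sigma)$ by replacing each $\tau$ in $z$ with $(v,\tau)$. Then $\partial\kappa_p(\sigma)=z$.
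\end{proof}

A $K_1(R)$-module is a module over every $\Aut(P)$, through the natural map $\Aut(P)\to K_1(R)$.

\begin{theor}\label{abs}
For each $k\geq 0$ there is an integer $d(k)\geq 1$ with the following property. Let $I$ be a separative exchange ideal of a unital ring $R$, let $Y\in FP(I,R)$, and suppose that $Y^{d(k)}\lesssim P$. Then
$$H_j(\Aut(P);\cA)\longrightarrow H_j(\Aut(P\oplus Y);\cA)$$
is bijective for all $j\leq k$ and all $K_1(R)$-modules $\cA$.
\end{theor}
\begin{proof}
We omit $\cA$ from the notation. Take $r$ and $u_1,\dots,u_m$ from Lemma \ref{units}(a) with $m=k+1$, and let them act on $X=Y^r$. The automorphisms $u_F$ with $F\neq\emptyset$, and the permutations of copies of $X$, are given by integer matrices of determinant one. They are therefore products of elementary matrices, and they act trivially on $\cA$.

We prove by induction on $j\leq k$ that there is $n_j$, depending only on $j$, such that $H_j(\Aut(P))\to H_j(\Aut(P\oplus X))$ is bijective whenever $X^{n_j}\lesssim P$. Write $M=X\oplus P=X^n\oplus Q$, so that $C_{-1}=M$ and $C_0=P$. Take $n\geq j+4$ so large that $\Z[\Omega_*]$ is exact in degrees $\leq j$ and $X^{n_q}\lesssim C_{j+2}$ for all $q<j$.

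There is a spectral sequence with
$$E^1_{p,q}=H_q(\Aut(M);\Z[\Omega_p]\otimes\cA)\qquad(p\geq-1,\ q\geq 0),$$
whose abutment vanishes in total degrees $\leq j$. For $p\leq j+2$, transitivity and Shapiro's lemma identify $E^1_{p,q}$ with $H_q(V_p\rtimes\Aut(C_p))$, where $V_p=\Hom(C_p,X^{p+1})$.

For $F\neq\emptyset$, let $[F]$ be the automorphism of the complex that replaces each entry $v_i$ by $v_iu_F^{-1}$. It commutes with $\Aut(M)$. On the groups just described it acts as $(u_F)_*$, where $u_F$ acts on $V_p$ by composition on the left. Consider the equivariant chain map
$$s=-\sum_{F\neq\emptyset}(-1)^{|F|}[F].$$
By Lemma \ref{units}(b), for $q\leq k$ it acts as $(u_\emptyset)_*$, that is, as the projection onto the summand $H_q(\Aut(C_p))$. Take the direct limit of the spectral sequence along $s$. Its abutment still vanishes in degrees $\leq j$, and now
$$E^1_{p,q}=H_q(\Aut(C_p))\qquad(-1\leq p\leq j+2,\ q\leq k).$$

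The faces of the standard simplex differ by permutations of copies of $X$, which centralize $\Aut(C_p)$. Hence each face induces the stabilization map $H_q(\Aut(C_p))\to H_q(\Aut(C_{p-1}))$. So, for $0\leq p\leq j+2$, the differential $d^1$ is the stabilization map if $p$ is even, and is zero if $p$ is odd.

By induction, $E^2_{p,q}=0$ for $q<j$ and $p\leq j+1$. Thus no nonzero differential enters or leaves $E^2_{-1,j}$ or $E^2_{0,j}$, and both groups vanish. They are the cokernel and the kernel of $H_j(\Aut(P))\to H_j(\Aut(M))$. This completes the induction.

Finally, let $d(k)=r\max(1,n_0,\dots,n_k)$. Apply $H_j(\Aut(-))$ to the chain
$$P\subseteq P\oplus Y\subseteq P\oplus Y^r\subseteq P\oplus Y^{r+1}.$$
Both composites of two consecutive maps are bijective, and hence all three maps are bijective.
\end{proof}

\section{The Whitehead group of a separative exchange ring}

Let $R$ be a separative exchange ring. Throughout this section $J=J_{d(1)}$ and $S=R/J$.

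We first recall why $W(R)$ is trivial in $K_1(R)$. Suppose that $p=p(a,b,c)$ is a unit, and put $p'=p(c,b,a)$. One has
$$e_{12}(a)e_{21}(b)e_{12}(c)=\begin{pmatrix}1+ab&p\\ b&1+bc\end{pmatrix}.$$
Clear the diagonal using $p$. The lower left entry becomes the unit $\ell=b-(1+bc)p^{-1}(1+ab)$, and the identity $(1+ab)p'=p(1+ba)$ gives $\ell p'=-1$. Thus $p'$ is a unit, and
\begin{equation}\label{pent}
e_{12}(a)e_{21}(b)e_{12}(c)\in e_{21}(R)\begin{pmatrix}p&0\\0&p'^{-1}\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}e_{21}(R).
\end{equation}
By Whitehead's lemma, $\diag(pp'^{-1},1)\in E_2(R)$.

If $a$ and $c$ are units and $b=a^{-1}(1-a-c)c^{-1}$, then $p=1$ and $p'=ca^{-1}c^{-1}a$. So $W(R)$ contains all commutators, and $\Delta=GL_1(R)/W(R)$ is an abelian group.

\begin{lem}\label{theta}
There is a homomorphism $\theta:GL_\infty(J)\to\Delta$ that extends the natural map on $GL_1(J)$, is invariant under conjugation by $GL_\infty(R)$, and kills $e_{ij}(x)$ for all $x\in J$.
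\end{lem}
\begin{proof}
Let $N\in FP(J,R)$. By Lemma \ref{small}(a) and Theorem \ref{abs}, the map $GL_1(R)^{\rm ab}\to\Aut(R\oplus N)^{\rm ab}$ is bijective. Hence $GL_1(R)\to\Delta$ extends uniquely to $\delta:\Aut(R\oplus N)\to\Delta$. By uniqueness, these maps are compatible with isomorphisms of $N$ and with adding summands to $N$.

The map $\delta$ kills the block elementary matrices of any decomposition $R\oplus N\oplus N'$ with $N,N'\in FP(J,R)$. Indeed, they become commutators once a further copy of $N$ or $N'$ is added. For $g\in\Aut(N)$ we write $\delta(g)$ for $\delta(1\oplus g)$.

Consider pairs of maps $a:N\to R^m$ and $b:R^m\to N$ with $1+ab$ invertible, and put $\tau(a,b)=\delta(1+ba)$. They have three properties.

(i) If $m=1$, then $\tau(a,b)$ is the class of $1+ab$. This follows by reducing $\left(\begin{smallmatrix}1&-a\\ b&1\end{smallmatrix}\right)$ to diagonal form in the two possible ways.

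(ii) If $ab=0$, then $\tau(a,b)=1$. To see this, let $a_i$ and $b_i$ be the components of $a$ and $b$. Then $a_ib_j=0$ for all $i,j$, so $1+ba=\prod_i(1+b_ia_i)$, and (i) applies to each factor.

(iii) Given two pairs, put $a''=(a,\ (1+ab)a')$ and $b''=\left(\begin{smallmatrix}b\\ b'\end{smallmatrix}\right)$. Then $1+a''b''=(1+ab)(1+a'b')$ and $\tau(a'',b'')=\tau(a,b)\tau(a',b')$. Indeed,
$$1+b''a''=\begin{pmatrix}1+ba&(1+ba)ba'\\ b'a&1+b'(1+ab)a'\end{pmatrix},$$
and the Schur complement of $1+ba$ in this matrix is $1+b'a'$.

Since $J$ is generated by idempotents, every $g\in GL_m(J)$ has the form $1+ab$ for such a pair. Set $\theta(g)=\tau(a,b)$. By (ii) and (iii), this value is the inverse of the value obtained from any fixed pair representing $g^{-1}$. So $\theta$ is well defined, and it is multiplicative by (iii). Conjugating $g$ by $h$ replaces $(a,b)$ with $(ha,bh^{-1})$, which leaves $ba$ unchanged. Finally, $e_{ij}(x)$ is represented by a pair with $ba=0$.
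\end{proof}

The next lemma lifts the relation (\ref{pent}) from $S$ to $R$. Its proof again reserves a full summand in order to cancel.

\begin{lem}\label{lift}
Any three elements of $S$ satisfying $p(\bar a,\bar b,\bar c)=1$ have lifts $a,b,c\in R$ such that $p(a,b,c)$ is a unit.
\end{lem}
\begin{proof}
Start with arbitrary lifts. By Lemma 2.1 in \cite{per}, any finitely many idempotents of $J$ generate the same ideal as a single one. So there is an idempotent $e\in J$ with $p(a,b,c)-1\in ReR$.

Replace $a,b,c$ by their compressions to $(1-e)R(1-e)=\End(P)$, where $P=(1-e)R$, and put $Y=eR$. In $\End(P)$, let $f=p(a,b,c)$ and $x=1+ab$. Then $f=1+\alpha\beta$ for some $\beta:P\to Y^m$ and $\alpha:Y^m\to P$, with $m\geq 1$. Also $1=-fb+x(1+cb)$. Hence $\kappa=x(1+cb)(1-f)$ satisfies $1-\kappa\in f\End(P)$.

By the exchange property, there is an idempotent $g\in\kappa\End(P)$ with $1-g\in f\End(P)$. Note that $g\in J$ and $g\in x\End(P)$. Put $A=(1-g)P$ and $B=gP$. The map $\varphi=(1-g)f:P\to A$ is onto, so $P=A'\oplus N$, where $N=\ker\varphi$. Consider
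$$\begin{pmatrix}1-g&(1-g)\alpha\\-\beta&1\end{pmatrix}:P\oplus Y^m\longrightarrow A\oplus Y^m.$$
Eliminating with the identity of $Y^m$ leaves $\varphi$. Eliminating with the identity of $A$ leaves a map $B\oplus Y^m\to Y^m$, which is therefore onto with kernel isomorphic to $N$. Thus $N\oplus Y^m\cong B\oplus Y^m$, and Lemma \ref{canc} gives $N\oplus Y\cong B\oplus Y$.

Let $\psi$ be an endomorphism of $R=A'\oplus N\oplus Y$ that vanishes on $A'$ and maps $N\oplus Y$ isomorphically onto $B\oplus Y$. Extend $f$ and $\varphi$ by zero on $Y$. Then $u=\varphi+\psi$ is a unit of $R$, and $u-f=\psi-gf\in(g+e)R$. Computed in $R$, the element $1+ab$ equals $x+e$. So the idempotent $g+e\in J$ lies in $(1+ab)R$, and $u-f=(1+ab)j$ for some $j\in J$. Therefore $p(a,b,c+j)=u$.
\end{proof}

We now work in $G=GL_\infty(R)/\ker\theta$. By Lemma \ref{theta}, the map $G\to GL_\infty(S)$ has central kernel, and the class $x_{ij}(s)\in G$ of $e_{ij}(r)$ depends only on the image $s$ of $r$ in $S$. These elements satisfy the Steinberg relations. Let $X_{ij}=x_{ij}(S)$. For $t\in GL_1(S)$ put, as in \cite{mil},
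$$w_{ij}(t)=x_{ij}(t)x_{ji}(-t^{-1})x_{ij}(t),\qquad h_{ij}(t)=w_{ij}(t)w_{ij}(-1).$$

If $z\in G$ has monomial image in $GL_\infty(S)$, then conjugation by $z$ acts on the $x_{ij}(s)$ as it does on the elementary matrices over $S$. This is clear up to central factors, and these disappear because $x_{ij}(s)=[x_{il}(s),x_{lj}(1)]$. Conjugating $w_{ij}(t)$ by itself, we get $w_{ij}(t)=w_{ji}(-t^{-1})$. Also $w_{ij}(-t)=w_{ij}(t)^{-1}$. If $z$ has image $\diag(s_1,s_2,\dots)$, then
\begin{equation}\label{conj}
zh_{ij}(t)z^{-1}=h_{ij}(s_its_j^{-1})\,h_{ij}(s_is_j^{-1})^{-1}.
\end{equation}

Call a unit of $S$ {\it liftable} if it is the image of a unit of $R$. By Perera's theorem (\cite{per}, Theorem 2.4), the liftable units are the kernel of the index homomorphism $GL_1(S)\to K_0(J)$. In particular, they form a subgroup that contains all commutators.

Let $\cD$ be the subgroup of those $z\in G$ whose image is diagonal with liftable entries. Such a $z$ is represented by $\diag(u_1,u_2,\dots)g$, with $u_i\in GL_1(R)$ almost all $1$ and $g\in GL_\infty(J)$. By Lemma \ref{theta}, the rule
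$$\det z=[u_1u_2\cdots]\,\theta(g)$$
defines a homomorphism $\cD\to\Delta$. Its kernel $\cK$ contains $h_{ij}(t)$ for liftable $t$, and is normalized by the $w_{ij}(1)$. By Lemma \ref{lift} and (\ref{pent}), for $a,b,c\in S$ we have
\begin{equation}\label{rel}
p(a,b,c)=1\quad\Longrightarrow\quad x_{ij}(a)x_{ji}(b)x_{ij}(c)\in X_{ji}\,\cK\,w_{ij}(1)\,X_{ji}.
\end{equation}
Let $\cT$ be the subgroup generated by $\cK$ and all the $h_{ij}(t)$. It is normalized by the $w_{ij}(1)$, and it normalizes each $X_{ij}$.

\begin{lem}\label{torus}
The subgroup $\cK$ is normal in $\cT$, and $\cT\cap\cD=\cK$.
\end{lem}
\begin{proof}
Fix $i\neq j$, and write $x,y,w,h$ for $x_{ij},x_{ji},w_{ij},h_{ij}$. Let $a,c\in GL_1(S)$ and $b=a^{-1}(1-a-c)c^{-1}$. Then $p(a,b,c)=1$ and $a^{-1}+b+c^{-1}=(ca)^{-1}$. Using
$$x(t)=y(t^{-1})w(t)y(t^{-1}),\qquad y(t^{-1})=x(t)w(-t)x(t),$$
we find
$$x(a)y(b)x(c)\in X_{ji}\,w(a)\,y((ca)^{-1})\,w(c)\,X_{ji}=X_{ji}\,w(a)w(-ca)w(c)\,X_{ji}.$$
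Compare this with (\ref{rel}). Both middle terms have monomial image with antidiagonal $(i,j)$ block, and a computation in $GL_2(S)$ shows that the outer factors in the two expressions agree. Hence $w(a)w(-ca)w(c)\in\cK w(1)$, that is,
\begin{equation}\label{sym}
h(a)h(ca)^{-1}h(c)\in\cK .
\end{equation}

Let $\cT_{ij}=\bigcup_t h(t)\cK$. By (\ref{conj}), $\cK\cT_{ij}\subseteq\cT_{ij}$. By (\ref{sym}), $h(c)^{-1}h(ca)\in\cK h(a)\subseteq\cT_{ij}$, so $h(c)^{-1}\cT_{ij}\subseteq\cT_{ij}$. In particular $h(c)^{-1}\in h(c')\cK$ for some $c'$. Then $h(c)\in\cK h(c')^{-1}$, and so $h(c)\cT_{ij}\subseteq\cT_{ij}$. Thus $\cT_{ij}$ is a group. If $h(t)\in\cD$, then $t$ is liftable, and hence $\cT_{ij}\cap\cD=\cK$.

Commutators of units are liftable, so this last equality has three consequences. First, $h(t)$ normalizes $\cK$. Second, $h(s)h(t)h(st)^{-1}\in\cK$. Third, $[z,h(t)]\in\cK$ for every $z$ with diagonal image, because this commutator lies in $\cT_{ij}$ by (\ref{conj}). So $\cT/\cK$ is an abelian group, and each $t\mapsto h_{ij}(t)\cK$ is a homomorphism.

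Now let $1,i,j$ be distinct, and put $\sigma=w_{1i}(1)$. The conjugation rule gives
$$h_{1j}(t)\,\sigma\,h_{1j}(t)^{-1}\sigma^{-1}=h_{1i}(t),\qquad \sigma h_{1j}(t)\sigma^{-1}=h_{ij}(-t)h_{ij}(-1)^{-1}.$$
Hence $h_{1j}(t)\equiv h_{1i}(t)h_{ij}(t)$ modulo $\cK$. Also $h_{i1}(t)=w_{1i}(-t^{-1})w_{1i}(1)\in\cT_{1i}$. It follows that every $z\in\cT$ is congruent modulo $\cK$ to a finite product $\prod_{j\geq 2}h_{1j}(t_j)$. If $z\in\cD$, then its $j$th diagonal entry shows that $t_j$ is liftable. So $z\in\cK$.
\end{proof}

Let $U^+$ and $U^-$ be the subgroups of $G$ generated by the $X_{ij}$ with $i<j$ and with $i>j$, respectively. Each maps injectively to $GL_\infty(S)$, since a unitriangular matrix in $GL_\infty(J)$ is a product of matrices $e_{ij}(x)$ with $x\in J$.

\begin{lem}\label{gauss}
The image of $E_\infty(R)$ in $G$ is contained in $U^+U^-U^+\cT$.
\end{lem}
\begin{proof}
Fix $i$, let $j=i+1$, and keep the abbreviations $x,y,w$. Put $X^+=X_{ij}$, $X^-=X_{ji}$ and $\omega=w(1)$. Note that $\omega^2\in\cK$. We first show that
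\begin{equation}\label{two}
\langle X^+,X^-\rangle\subseteq\mathcal Z:=X^+X^-X^+\cT.
\end{equation}

Let $b,c\in S$. We have $Sc+S(1+bc)=S$, and $S$ has stable rank one by Lemma \ref{small}(b). So there is $a\in S$ such that $t=c+a(1+bc)=p(a,b,c)$ is a unit. Then $p(t^{-1}a,bt,t^{-1}c)=1$. Apply (\ref{rel}) to this triple and conjugate by $h_{il}(t)$, where $l\neq i,j$. This gives
$$x(a)y(b)x(c)\in X^-\cK\,w(t)X^-\subseteq X^-\cT\omega X^-.$$
Since $\omega X^-\omega=X^+\omega^2$, it follows that $y(b)x(c)\omega\in\mathcal Z$. Therefore $\mathcal Z$ is stable under right multiplication by $X^+$, by $\cT$ and by $\omega^{\pm1}$. As $X^+$ and $\omega$ generate $\langle X^+,X^-\rangle$, this proves (\ref{two}).

The rest is Tavgen's argument \cite{tav}. Write $U^\pm=U_i^\pm X^\pm$, where $U_i^\pm$ is generated by the remaining groups $X_{kl}$ in $U^\pm$. Both $U_i^+$ and $U_i^-$ are normalized by $X^+$ and $X^-$. Hence
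$$U^+U^-U^+\cT=U_i^+U_i^-U_i^+\mathcal Z.$$
By (\ref{two}), this set is stable under left multiplication by $X_{i,i+1}$ and $X_{i+1,i}$. As $i$ varies, these groups generate the image of $E_\infty(R)$.
\end{proof}

We can now answer the question from \cite{agor}.

\begin{theor}\label{main}
Let $R$ be a separative exchange ring. Then the sequence
$$1\longrightarrow W(R)\longrightarrow GL_1(R)\longrightarrow K_1(R)\longrightarrow 1$$
is exact, and $GL_n(R)/E_n(R)\to K_1(R)$ is an isomorphism for all $n\geq 2$.
\end{theor}
\begin{proof}
By Theorem 2.8 in \cite{agor} and Whitehead's lemma, $E_n(R)$ is normal in $GL_n(R)$ and $GL_n(R)=E_n(R)GL_1(R)$. Since $W(R)\subseteq E_2(R)$, it only remains to prove that $GL_1(R)\cap E_\infty(R)\subseteq W(R)$.

Let $u$ belong to this intersection, and let $z\in\cD$ be the class of $\diag(u,1,\dots)$. By Lemma \ref{gauss}, $z=u_1vu_2t$ with $u_1,u_2\in U^+$, $v\in U^-$ and $t\in\cT$. The images of $z$ and $t$ in $GL_\infty(S)$ are diagonal. Hence the image of $v$ is upper triangular, and $v=1$. Then the image of $u_1u_2$ is diagonal, and $u_1u_2=1$. So $z=t\in\cT\cap\cD=\cK$, by Lemma \ref{torus}. As $\det z=[u]$, we conclude that $u\in W(R)$.
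\end{proof}

\begin{rema}
The group $W(R)$ cannot be replaced by the commutator subgroup. To see this we use a variant of a familiar example of Bergman. Let $O=\mathbb C[t]_{(t)}$. Let $R$ be the ring of $\mathbb C$-linear maps $\phi:O\to O$ that agree on some $t^nO$ with multiplication by a rational function $f_\phi$. The maps with $f_\phi=0$ form a locally matricial ideal with quotient $\mathbb C(t)$. So $R$ is regular, and it is separative by Theorem 4.2 in \cite{agop}.

If $\phi$ is a unit, then its Fredholm index is zero, so $f_\phi$ is a unit of $O$. The operator $f_\phi^{-1}\phi$ differs from the identity by an operator of finite rank, and $\phi\mapsto\det(f_\phi^{-1}\phi)$ is a homomorphism $GL_1(R)\to\mathbb C^\times$. Let $a$ be multiplication by $t$, and let $b(x)=(x-x(0))/t$. The element
$$(1+ab)(1+ba)^{-1}=p(1,a-1,b)\,p(b,a-1,1)^{-1}$$
of $W(R)$ has determinant $1/2$. Hence it is not a product of commutators.
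\end{rema}

\section{Homological stability}

Let $R$ be a separative exchange ring, and fix $d\geq 1$. We enlarge $R$ by an unlimited supply of $d$-small summands, and show that this brings the stable rank down to two.

Take a family $(Y_\lambda)$ in which each $d$-small module of the form $eR$ occurs infinitely often. For a finite set $\alpha$ of indices, put
$$Y_\alpha=\bigoplus_{\lambda\in\alpha}Y_\lambda,\qquad\Lambda_\alpha=\End(R\oplus Y_\alpha)\times\Z.$$
For $\alpha\subseteq\beta$ define a unital homomorphism $\Lambda_\alpha\to\Lambda_\beta$ by $(f,z)\mapsto(f\oplus z1_{Y_{\beta\setminus\alpha}},z)$. Let $\Lambda$ be the direct limit. Note that $\Lambda_\emptyset=R\times\Z$.

\begin{lem}\label{sr}
The stable rank of $\Lambda$ is at most two.
\end{lem}
\begin{proof}
Let $(a_1,a_2,a_3)$ be a right unimodular row over $\Lambda$. Reduction modulo $J_d$ gives a surjection $\Lambda\to(R/J_d)\times\Z$, and the latter ring has stable rank two by Lemma \ref{small}(b). After adding right multiples of $a_3$ to $a_1$ and $a_2$, we may assume that $(a_1,a_2)$ is unimodular in this quotient.

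Choose $\alpha$ such that the row is unimodular over $\Lambda_\alpha$. Write $a_i=(f_i,z_i)$ and $P=R\oplus Y_\alpha$. Then $z_1n_1+z_2n_2=1$ for some integers $n_1,n_2$. The cokernel of $f=(f_1,f_2):P^2\to P$ is finitely generated and vanishes modulo $J_d$, and $f_3$ maps $P$ onto it. Hence $f_3$ maps $PJ_d$ onto it. So there are a finite set $\gamma$ disjoint from $\alpha$ and a map $g:Y_\gamma\to P$ such that $(f,f_3g):P^2\oplus Y_\gamma\to P$ is onto.

Extend $g$ by zero to an endomorphism of $P\oplus Y_\gamma$. In $\Lambda_{\alpha\cup\gamma}$, set $b_1=a_1+a_3(n_2g,0)$ and $b_2=a_2-a_3(n_1g,0)$. The first component of the row $(b_1,b_2)$ is the map
$$(x_1,y_1;x_2,y_2)\longmapsto\bigl(f(x_1,x_2)+f_3g(n_2y_1-n_1y_2),\ z_1y_1+z_2y_2\bigr).$$
It is onto because $\left(\begin{smallmatrix}n_2&-n_1\\ z_1&z_2\end{smallmatrix}\right)\in SL_2(\Z)$. The second component is $(z_1,z_2)$. Thus $(b_1,b_2)$ is unimodular.
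\end{proof}

\begin{theor}\label{stab}
Let $R$ be a separative exchange ring, and let $k\geq 1$. Then
$$H_k(GL_n(R))\longrightarrow H_k(GL_{n+1}(R))$$
is surjective for $n\geq 2k$ and bijective for $n\geq 2k+1$.
\end{theor}
\begin{proof}
For rings of stable rank at most two, this statement is a theorem of van der Kallen \cite{vdk} (see also \cite{sus}). So it holds for the ring $\Lambda$ constructed with $d=d(k+1)$.

For each $\alpha$ and $n\geq1$, the homomorphism
$$GL_n(R)\times GL_n(\Z)=GL_n(\Lambda_\emptyset)\longrightarrow GL_n(\Lambda_\alpha)=\Aut(R^n\oplus Y_\alpha^n)\times GL_n(\Z)$$
commutes with the projections onto $GL_n(\Z)$. On their kernels it is the map $g\mapsto g\oplus 1$. This is a homology isomorphism in degrees $\leq k+1$, by repeated use of Theorem \ref{abs}. Comparing Hochschild--Serre spectral sequences and passing to the limit over $\alpha$, we get
$$H_k(GL_n(R\times\Z))\cong H_k(GL_n(\Lambda)),$$
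compatibly with stabilization. Hence the statement holds for $R\times\Z$. The stabilization map for $R$ is a retract of the one for $R\times\Z$, so it holds for $R$.
\end{proof}

When there are no artinian factor rings, the condition on $n$ disappears.

\begin{theor}\label{plus}
Let $R$ be a separative exchange ring with no nonzero artinian factor ring. Then
$$H_*(GL_1(R);\cA)\longrightarrow H_*(GL_n(R);\cA)$$
is bijective for all $1\leq n\leq\infty$ and all $K_1(R)$-modules $\cA$. Consequently, $W(R)$ is the commutator subgroup of $GL_1(R)$, this subgroup is perfect, and
$$K_i(R)\cong\pi_i(BGL_1(R)^+)\qquad(i\geq 1).$$
\end{theor}
\begin{proof}
Fix $k$. By Lemma \ref{small}(a) and (c), $R^{n-1}$ is a finite direct sum of $d(k)$-small modules when $n$ is finite. Adding them to $R$ one at a time, Theorem \ref{abs} gives the isomorphism in degrees $\leq k$. The case $n=\infty$ follows by taking limits.

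The fundamental group of $BGL_\infty(R)^+$ is $K_1(R)$. So we have shown that $BGL_1(R)\to BGL_\infty(R)^+$ is a homology isomorphism for all local coefficient systems on the target. It is therefore an acyclic map. This means that it is the plus construction with respect to the kernel $W(R)$ of $GL_1(R)\to K_1(R)$, and that this kernel is perfect. Since $K_1(R)$ is abelian, $W(R)$ is the commutator subgroup.
\end{proof}

\section{$C^*$-algebras with real rank zero}

A unital $C^*$-algebra is an exchange ring precisely when it has real rank zero (\cite{agop}, Theorem 7.2). In that case separativity is equivalent to the weak cancellation property of Brown and Pedersen (see \cite{per}, Section 3). We write $K_i^{\rm alg}$ and $K_i^{\rm top}$ for the algebraic and topological $K$-groups, and we continue to give $GL_n(A)$ the discrete topology.

\begin{theor}\label{cstar}
Let $A$ be a unital $C^*$-algebra with real rank zero and weak cancellation.
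\begin{itemize}
\item[(a)] $K_1^{\rm alg}(A)\cong GL_1(A)/W(A)$.
\item[(b)] $H_k(GL_n(A))\cong H_k(GL_\infty(A))$ for $n\geq 2k+1$.
\item[(c)] If $A$ has no nonzero finite-dimensional representation, then {\rm (b)} holds for all $n\geq 1$, and $K_i^{\rm alg}(A)\cong\pi_i(BGL_1(A)^+)$ for $i\geq 1$.
\end{itemize}
\end{theor}
\begin{proof}
Maximal ideals of $A$ are closed, and a simple artinian $C^*$-algebra is a matrix algebra over $\mathbb C$. So the hypothesis in (c) excludes nonzero artinian factor rings. Now apply Theorems \ref{main}, \ref{stab} and \ref{plus}.
\end{proof}

Part (c) covers factors of type ${\rm II}_1$ and irrational rotation algebras. For these, the stable rank theorems apply only when $n$ grows with the degree. At the opposite extreme we have the following consequence, in which $A$ need not be simple.

\begin{corol}
Let $A$ be a unital, properly infinite $C^*$-algebra with real rank zero and weak cancellation. Then $\pi_i(BGL_1(A)^+)\cong K_i^{\rm top}(A)$ for all $i\geq 1$. In particular, $GL_1(A)$ is acyclic if and only if $K_0(A)=K_1^{\rm top}(A)=0$.
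\end{corol}
\begin{proof}
A properly infinite algebra has no nonzero finite-dimensional representation. Its algebraic and topological $K$-groups agree, by a theorem of Corti\~nas and Phillips (\cite{cp}, Theorem 3.2). The first assertion thus follows from Theorem \ref{cstar}(c). For the second, $GL_1(A)$ is acyclic exactly when $BGL_1(A)^+$ is contractible, and Bott periodicity applies.
\end{proof}

\end{document}
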